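\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\el}{\epsilon}
\newcommand{\tD}{\widetilde D}
\newcommand{\td}{\widetilde d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\emph{Proof of #1.}}}
\newcommand{\done}{\hfill$\Box$}

\title{The exact price of assumption-free forecast dominance testing}
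\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecast 1 dominates forecast 2 on average if, for every scoring function in a given class, the conditional expectations of the score differences have a nonpositive sum. We determine what can be inferred about such sums when the score differences are bounded and nothing else is assumed. For a finite family of scores, a confidence region with guaranteed coverage must be as large as a certain stochastic control problem prescribes. This holds sample by sample, outside an exponentially small set of i.i.d.\ samples, and the bound is attained. For a single score, a guarded Diebold--Mariano test at nominal level $\alpha/2$ is asymptotically uniformly most powerful among all nonrandomized tests of guaranteed level $\alpha$. For a continuum of scores there is a test that has level $\alpha$ for every sample size and every data generating process, with at least the local power of the sign randomization test of Ehm and Kr\"uger at level $\alpha/2$. The factor two cannot be reduced.

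\medskip\noindent
\textbf{MSC:} 62G10, 62G15, 62M20, 60G44.\\
\textbf{Keywords:} comparative forecast evaluation, honest inference, martingales, randomization.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Competing forecasts are commonly ranked by their average scores. Many scoring functions are consistent for the same target \cite{G}, and they need not agree on the ranking. One therefore wants to know whether one forecast is at least as good as the other under each of them. For quantiles and expectiles it suffices to check a one-parameter family of elementary scores \cite{EGJK}.

Ehm and Kr\"uger \cite{EK} set out to test such dominance without a model for the data. If $d_k$ is the vector, or curve, of score differences at time $k$, their hypothesis is
\[
H_-:\qquad \sum\nolimits_{k\le n} E[\,d_k\mid \cF_{k-1}]\le 0\quad\text{almost surely, for every score.}
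\]
Their test compares a convex, monotone functional of $\sum_k d_k$ with its distribution under random sign changes. Its validity rested on a conjectured one-sided Anderson inequality, which Fogarty \cite{F} has since proved. The argument also needs the empirical covariance of the conditionally centered $d_k$ to approach a nonrandom limit, a condition on unobservable quantities. So the problem of size control uniformly over $H_-$, raised in \cite[Section 7]{EK}, remains. What can be achieved if no such condition is imposed?

Call a procedure \emph{honest} if its level is guaranteed for every adapted sequence. Honest confidence bounds for averages of conditional means exist \cite{CR,MH,HZR}. They come from exponential supermartingales, and they are wide. For one score and one-sided level 5\%, this method leads at best to the Chernoff constant of $2.45$ standard errors, against $1.64$ for the normal approximation. If the conditional mean is constant in time, the whole gap can be closed \cite{MR}. To our knowledge it has not been known how much of it is unavoidable for averages, even for a single score.

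We answer this question. Procedures are required to be honest, and are compared on i.i.d.\ data and under contiguous alternatives. The results are as follows.
\begin{enumerate}
\item For any finite family of scores, we characterize the honest confidence regions that are asymptotically possible (Theorems \ref{thm:lower} and \ref{thm:upper}). The Gaussian law is replaced by the value of an explicit control problem. The lower bound covers every nonrandomized procedure and holds for individual samples.
\item For every monotone sublinear statistic, we find the smallest critical value that an honest test of $H_-$ can have (Theorem \ref{thm:tests}).
\item For a single score the answer is $1.96$. A guarded Diebold--Mariano test \cite{DM} at nominal level $\alpha/2$ is honest, and it asymptotically rejects whenever any other honest nonrandomized test does (Corollary \ref{cor:scalar}).
\item For a continuum of scores, one honest test matches the sign randomization test at level $\alpha/2$, with no regularity conditions. No honest test does so for a larger level (Corollary \ref{cor:cont} and Example \ref{ex}).
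\end{enumerate}

The main step is the lower bound. We show that the data can be confined to any prescribed set of samples that is not exponentially small, while their martingale part is controlled as if there were no such constraint. Hence no diagnostic applied to the data can rule out the unfavorable case. Related work is discussed in Section \ref{sec:disc}, and the proofs are in Section \ref{sec:proofs}.

\section{Honest inference -- Initial considerations}\label{sec:ic}

\subsection{Formal setup}

The data are triplets $z_k=(x_{k1},x_{k2},y_k)$, $k\le n$, of two forecasts and an outcome, with values in a Borel set $\cZ\subset\R^3$. Until Section \ref{sec:cont} we consider $m$ scoring functions $S_1,\dots,S_m$. We write $d_k=d(z_k)$ for the vector with components $S_j(x_{k1},y_k)-S_j(x_{k2},y_k)$. Our only assumption is that $d$ is Borel and bounded, say $d:\cZ\to[-1,1]^m$. Quantile forecasts and probability forecasts have bounded elementary scores. Without some restriction of this kind, inference on means is impossible even for i.i.d.\ data \cite{BS}.

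A \emph{model} $Q$ is any probability space with a filtration $(\cF_k)$ and an adapted sequence $z_1,\dots,z_n$. Following \cite{EK}, put $\td_k=d_k-E[d_k\mid\cF_{k-1}]$ and
\[
D_n=n^{-1/2}\sum_{k\le n}d_k,\qquad
M_n=n^{-1/2}\sum_{k\le n}E[d_k\mid\cF_{k-1}],\qquad
\tD_n=D_n-M_n .
\]
The hypothesis $H_-$ consists of the models with $M_n\le0$ a.s. Inequalities between vectors are coordinatewise.

Fix $\alpha\in(0,1)$. A \emph{region} is a Borel subset of $\cZ^n\times\R^m$, and $C_n\subset\R^m$ denotes its section at the data. It is \emph{honest} if $Q[M_n\notin C_n]\le\alpha$ for every model $Q$. A \emph{test} is a Borel map $\varphi_n:\cZ^n\to[0,1]$, \emph{nonrandomized} if its values are $0$ and $1$. It is honest if its size $\sup_{Q\in H_-}E_Q\varphi_n$ is at most $\alpha$. These notions do not change if $\cF_k$ is required to be generated by $z_1,\dots,z_k$; see Lemma \ref{lem:natural}. All our lower bounds need honesty only in the limit $n\to\infty$.

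We write $P^n$ for the law of an i.i.d.\ sample from $P$, and $\Sigma=\Cov_P(d)$. Where only $d$ matters, $P$ also denotes the law of $d(z)$ on $[-1,1]^m$. The symbol $|\cdot|$ is the maximum norm of a vector or of the entries of a matrix. Distances refer to this norm, and $K^\el=\{x:\dist(x,K)\le\el\}$. Finally, $z_\beta$ is the upper $\beta$-quantile of the standard normal law.

\subsection{Where the loss comes from}

Let $m=1$ and $d_k=\pm1$. Toss a fair coin until the partial sum, divided by $\sqrt n$, exceeds $z_\alpha$. By the reflection principle this happens with probability close to $2\alpha$. From then on, follow a sequence of signs that is fixed in advance and sums to about zero. The later signs equal their conditional expectations, so $H_-$ can be arranged to hold. The $z$-test nevertheless rejects with probability close to $2\alpha$, although $\sum_k d_k^2=n$ exactly.

This shows only that one test fails. A better test might recognize such sequences, and in higher dimensions other strategies are available. We first describe these strategies.

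\subsection{A control problem}

Let $z$ have law $P$. A \emph{signal} is a random element $w$ of a standard Borel space, defined jointly with $z$. If $w$ becomes known just before $z$, the martingale increment has covariance $E\Cov(d(z)\mid w)$, while the law of the data is unchanged. Let
\[
\cA(P)=\text{closure of }\{E\Cov(d(z)\mid w):\ w\text{ a signal}\}.
\]
This set depends only on the law of $d(z)$. It is compact, and it is convex because signals can be mixed by an announced coin toss. It contains $0$ and $\Sigma$, and $0\preceq a\preceq\Sigma$ for all $a\in\cA(P)$. For $m=1$ it is $[0,\Sigma]$.

A continuous martingale $(X_t)_{0\le t\le1}$ in $\R^m$ with $X_0=0$ is \emph{admissible} if $d\langle X\rangle_t=a_t\,dt$ with $a_t\in\cA(P)$. For closed $K\subset\R^m$ define
\begin{equation}\label{eq:V}
V_P(K)=\sup\{\Pr[X_1\notin K]:\ X\text{ admissible}\}.
\end{equation}
In Peng's terminology \cite{Pe}, this is the upper probability of $K^c$ under the $G$-normal law generated by $\cA(P)$. For a sublinear (convex and positively homogeneous) function $T:\R^m\to\R$, put
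\[
v_P(c)=V_P(\{T\le c\}),\qquad c_P(\alpha)=\inf\{c\ge0:\ v_P(c)\le\alpha\}.
\]
The next proposition compares these quantities with their Gaussian counterparts. Let $B_t=\Sigma^{1/2}W_t$, with $W$ a standard Brownian motion.

\begin{prop}\label{prop:V}
(a) For closed convex $K$,
\[
\Pr[B_t\notin K\text{ for some }t\le1]\ \le\ V_P(K)\ \le\ 2\Pr[B_1\notin K].
\]
If $m=1$, the first inequality is an equality.\\
(b) If $\Pr[T(B_1)>0]>0$, then $v_P(c)/\Pr[T(B_1)>c]\to2$ as $c\to\infty$.\\
(c) $v_P(c_P(\alpha))\le\alpha$, and $c_P(\alpha-\el)\to c_P(\alpha)$ as $\el\downarrow0$.
\end{prop}

\section{Confidence regions}\label{sec:regions}

\subsection{A lower bound for individual samples}

A region $C_n$ covers $M_n$ exactly when $\tD_n$ lies in $K_n=D_n-C_n$. The set $K_n$ may depend on the data in any way. Our main result says that nearly every one of its realizations must pass the criterion \eqref{eq:V} on its own.

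\begin{thm}\label{thm:lower}
Let $C_n$ be honest regions and $K_n=D_n-C_n$. For every $P$ and $\el>0$ there is $b>0$ such that, for all large $n$,
\[
P^n\big[\,V_P(K_n^\el)>\alpha+\el\,\big]\le e^{-bn}.
\]
\end{thm}

The probability may be read as an outer probability. In parametric models one can shorten a confidence interval on some samples at the expense of others, and so reduce its expected length at a chosen parameter value \cite{Pr}. Theorem \ref{thm:lower} excludes all such trades between samples that are not exponentially rare.

\subsection{Attaining the bound}

Let $\varrho$ be the Wasserstein distance of order one between laws on $[-1,1]^m$. Divide time into the $L$ blocks $I_l=\{k:(l-1)n/L<k\le ln/L\}$. Let $\widehat P_l$ be the empirical law of the $d_k$ with $k\in I_l$. The \emph{guard} is the observable event
\[
\cE_L(P)=\{\varrho(\widehat P_l,P)\le1/L\ \text{ for } l=1,\dots,L\}.
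\]

\begin{thm}\label{thm:upper}
For every $\el>0$ there are integers $L$ and $n_1$ such that
\[
Q\big[\,\tD_n\notin K^\el,\ \cE_L(P)\,\big]\le V_P(K)+\el
\]
for all $n\ge n_1$, all models $Q$, all laws $P$ on $[-1,1]^m$ and all closed sets $K$.
\end{thm}

Suppose $V_P(K)\le\alpha-\el$. Report $D_n-K^\el$ if $n\ge n_1$ and the guard holds, and report $\R^m$ otherwise. This region is honest, and under $P^n$ it equals $D_n-K^\el$ with probability tending to one. So the two theorems match up to an arbitrarily small $\el$.

Knowledge of $P$ is not needed, since a short initial segment of the data can supply it. Call a statistic $r_n\in[0,\infty]$ an \emph{honest radius} for $T$ if the region $\{\mu:T(D_n-\mu)\le r_n\}$ is honest. For $T(x)=\max_jx_j$ this region is a simultaneous lower confidence band.

\begin{cor}\label{cor:radius}
Let $T$ be sublinear.\\
(a) If $r_n$ are honest radii and $c<c_P(\alpha)$, then $P^n[r_n\le c]\le e^{-bn}$ for some $b>0$ and all large $n$.\\
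(b) There is one sequence of radii $r_n^*$, honest for every $n$, such that $r_n^*\to c_P(\alpha)$ in $P^n$-probability for every $P$.
\end{cor}

\begin{rem}
For fixed $\el$, the guard also holds with probability tending to one for any stationary ergodic sequence with marginal law $P$. After a structural break it will typically fail. One may then use the radius given by the Hoeffding--Azuma bound $Q[|\tD_n|>t]\le2me^{-t^2/2}$, at the cost of a small part of the level.
\end{rem}

\section{Tests of forecast dominance}\label{sec:tests}

\subsection{Exact critical values}

If $T$ is monotone, then $T(D_n)\le T(\tD_n)$ under $H_-$. Hence the test
\begin{equation}\label{eq:test}
\varphi_n^*=\one\{T(D_n)>r_n^*\}
\end{equation}
is honest, and its critical value tends to $c_P(\alpha)$. Lower bounds for tests need a separate argument, because honesty of a test concerns only models in which $M_n\le0$ holds almost surely.

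\begin{thm}\label{thm:tests}
Let $E_Pd=0$ and let $\Sigma$ be nonsingular.\\
(a) Let $\varphi_n$ be honest and nonrandomized. Let $x\in\R^m$ be such that $\Pr[X_1>x]>\alpha$ for some admissible $X$. Then, for some $b>0$ and all large $n$,
\[
P^n[\varphi_n=1,\ D_n\le x]\le e^{-bn}.
\]
(b) Let $R\subset\R^m$ be open. Let $\varphi_n$ be any tests, randomized or not, with $E_{P^n}[1-\varphi_n;\ D_n\in R]\to0$. Then
\[
\liminf_{n\to\infty}\ \sup_{Q\in H_-}E_Q\varphi_n\ \ge\ V_P(R^c).
\]
In particular, an honest test that asymptotically rejects whenever $T(D_n)>c$, where $c\ge0$, must have $c\ge c_P(\alpha)$. For monotone sublinear $T$, the test \eqref{eq:test} attains this critical value.
\end{thm}

Under $P^n$, the critical value of the level-$\alpha$ sign randomization test tends to the upper $\alpha$-quantile $q$ of $T(B_1)$, provided that $q>0$. So the limiting size of that test over $H_-$ is at least $v_P(q)$. By Proposition \ref{prop:V} this lower bound is $2\alpha$ for one score, and $(2-o(1))\alpha$ as $\alpha\to0$ in general. Thus the stability conditions of \cite{EK} cannot be dropped, and no modification of the test can avoid them without losing power.

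\subsection{A single score}

For $m=1$ the results are explicit. Define $w_\alpha$ by $\Pr[\max_{t\le1}|W_t|>w_\alpha]=\alpha$.

\begin{cor}\label{cor:scalar}
Let $m=1$ and $\sigma^2=\Sigma>0$.\\
(a) Outside a set of exponentially small $P^n$-probability, an honest lower confidence bound for $M_n$ is at most $D_n-\sigma z_{\alpha/2}+\el$, and an honest interval has length at least $2\sigma w_\alpha-\el$. Here $\el>0$ is arbitrary, and both constants are attained.\\
(b) Let $E_Pd=0$ and let $\varphi_n^*$ be the test \eqref{eq:test} with $T(x)=x$. Then $r_n^*\to\sigma z_{\alpha/2}$ in $P^n$-probability, and all honest nonrandomized tests $\varphi_n$ satisfy
\[
P^n[\varphi_n=1,\ \varphi_n^*=0]\to0 .
\]
Hence $\varphi_n^*$ is asymptotically most powerful in this class against every sequence of alternatives contiguous to any such $P^n$. If $D_n$ converges in law to $N(h,\sigma^2)$ under these alternatives, the optimal power is $\Phi(h/\sigma-z_{\alpha/2})$.
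\end{cor}

At the 5\% level, $1.64$ becomes $1.96$ for one-sided inference, and $1.96$ becomes $2.24$ for two-sided inference. For 80\% power the one-sided test needs 27\% more data than the $z$-test. A test using the Chernoff constant needs 75\% more.

\subsection{A continuum of scores}\label{sec:cont}

Now let the score differences $d(z,\theta)\in[-1,1]$ be jointly measurable in $z$ and $\theta\in\R$, and let $H_-$ require $M_n(\theta)\le0$ a.s.\ for every $\theta$. Fix a probability measure $\nu$ on $\R$ and $p\in[1,2]$, and put $T_p(f)=\|f_+\|_{L^p(\nu)}$. Up to a monotone transformation, these include the integral statistics of \cite{EK} on a bounded range of $\theta$. Let $c_n^*(\beta)$ be the upper $\beta$-quantile of $T_p(n^{-1/2}\sum_k\varsigma_kd_k)$ given the data, where the $\varsigma_k$ are independent fair signs.

\begin{cor}\label{cor:cont}
There are nonrandomized tests $\varphi_n$ of $H_-$, honest for every $n$, with the following property. For every $P$ under which $d(z,\cdot)$ is a centered, nonzero random element of $L^2(\nu)$,
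\[
P^n\big[\,T_p(D_n)>c_n^*(\alpha/2),\ \varphi_n=0\,\big]\to0 .
\]
The same holds under all alternatives contiguous to $P^n$.
\end{cor}

\begin{ex}\label{ex}
For $\tau$-quantile forecasts, $d(z,\theta)=(\one_{y\le\theta}-\tau)(\one_{\theta<x_1}-\one_{\theta<x_2})$; see \cite{EGJK}. Restrict attention to $x_1=1$, $x_2=0$ and $y\in\{-1,2\}$, and suppose $\nu([0,1))>0$. Then $d(z,\theta)=(\one_{y=-1}-\tau)\one_{0\le\theta<1}$, so the problem has a single score. Take $P[y=-1]=\tau$. By Theorem \ref{thm:tests}(b), the level $\alpha/2$ in Corollary \ref{cor:cont} cannot be raised, even with randomized tests. By Corollary \ref{cor:scalar}, no honest nonrandomized test has more local power here.
\end{ex}

\section{Discussion}\label{sec:disc}

\emph{Average and stepwise hypotheses.} Averages of conditional score differences were studied asymptotically in \cite{LGS} and by confidence sequences in \cite{CR}. Honest bands for averaged conditional distribution functions are given in \cite{MH,HZR}. These bounds are also uniform in time, whereas we fix $n$; our lower bounds apply to them all the more. Hypotheses on each single conditional mean are treated in \cite{GW,HZ,ACST}. For bounded data with a constant mean, finite-sample validity costs nothing to first order, both under independence \cite{RW} and under martingale dependence \cite{MR}. Our results show that this ceases to be true once the mean is replaced by an average.

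\emph{Variance uncertainty.} Peng and Zhou \cite{PZ} showed that adaptively chosen variances inflate the size of classical tests. Li, Yang and Yao \cite{LYY} calibrate a test for a constant mean by $G$-normal tails. In those papers the range of variances is part of the model, and particular tests are analyzed. Here the set $\cA(P)$ is derived from the law of the data, and the bounds concern all procedures.

\emph{Methods.} The discretization of the control problem is of the kind studied in \cite{DNS}. Designing a signal while keeping the marginal law fixed is the theme of \cite{KG}. That conditioning on a set of probability $e^{-o(n)}$ changes most one-step laws only slightly is the entropy argument of Marton \cite{Ma}. Steering a random sequence into a given set is familiar from coin-flipping games \cite{LLS}. Proposition \ref{prop:V}(a) is elementary; it combines L\'evy's reflection argument with a Gaussian completion in the spirit of Maurey (see \cite{EL}). The new ingredient is Lemma \ref{lem:steer}, which steers the data and controls their martingale part simultaneously.

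\emph{Predictable forecasts.} As in \cite{EK}, we do not require the forecasts at time $k$ to be $\cF_{k-1}$-measurable. If this is required, our procedures stay honest, and Example \ref{ex} is unaffected. Theorem \ref{thm:lower} then holds, with the same proof, for the smaller set of matrices arising from signals that reveal the forecasts.

\emph{Limitations.} The constants $L$ and $n_1$ come from a compactness argument. The results therefore fix the asymptotic limits of honest inference, but do not supply a procedure tuned for small samples. Optimality is established at i.i.d.\ laws and their contiguous neighbors. For a continuum of scores we obtain the best universal factor, but not the exact critical value for each $P$. We also leave open the power envelope of randomized tests.

\section{Proofs}\label{sec:proofs}

Throughout, $\kappa$ denotes constants that depend only on $m$, and $Z$ is a standard normal vector independent of everything else. On an extended space, an admissible $X$ has the form $\int a_t^{1/2}dW_t$; see \cite[Theorem 3.4.2]{KS}. For positive semidefinite matrices, the Powers--St{\o}rmer inequality \cite{PS} implies
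\begin{equation}\label{eq:PS}
|a^{1/2}-a'^{1/2}|^2\le\kappa\,|a-a'| .
\end{equation}
For Lipschitz $f:\R^m\to[0,1]$ put $U_P(f)=\sup Ef(X_1)$, the supremum being over admissible $X$. Note that $E|X_1|^2\le m$.

\begin{lem}\label{lem:cont}
The Hausdorff distance between $\cA(P)$ and $\cA(P')$ is at most $4\varrho(P,P')$. If $f$ has Lipschitz constant $\ell$, then $|U_P(f)-U_{P'}(f)|\le\kappa\ell\,\varrho(P,P')^{1/2}$.
\end{lem}

\noindent\emph{Proof.} Given $(d,w)$ with $d\sim P$, adjoin $d'\sim P'$ with $E|d-d'|=\varrho(P,P')$. The entries of $E\Cov(d\mid w)$ are $E[d^id^j]-E[E(d^i\mid w)E(d^j\mid w)]$. Each of the two terms changes by at most $2\varrho(P,P')$ when $d$ is replaced by $d'$. For the second claim, replace $a_t$ by its Euclidean projection onto $\cA(P')$, and use \eqref{eq:PS} and the It\^o isometry. \done

\pf{Proposition \ref{prop:V}}
(a) Stopping $B$ when its distance from $K$ reaches $\delta$ gives an admissible martingale. Letting $\delta\downarrow0$ proves the first inequality. If $m=1$, an admissible $X$ is a Brownian motion run up to a time at most $\Sigma$, so equality holds.

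For the second inequality put $Y=X_1+(\Sigma-\langle X\rangle_1)^{1/2}Z$. The process $\exp(i\lambda'X_t+\lambda'\langle X\rangle_t\lambda/2)$ is a bounded martingale, so $Y\sim N(0,\Sigma)$. If $X_1\notin K$, some closed half-space with $X_1$ on its boundary misses $K$. Given $X$, the vector $Y$ falls into it with probability at least $1/2$.

(b) Write $T(\Sigma^{1/2}x)=\max_{u\in J}u'x$ with $J$ compact. After scaling, $\max_J\|u\|_2=1$, and so $\Pr[T(B_1)>c]\ge1-\Phi(c)$. By (a) and the chi-square tail,
\[
\Pr\big[\max\nolimits_{t\le1}\|W_t\|_2>c+1\big]=o(1-\Phi(c)).
\]
Let $c>1$ and $\tau=\inf\{t:T(B_t)>c\}$. Suppose that $\tau<1$ and that $x=W_\tau$ has $\|x\|_2\le c+1$. Put $e=x/\|x\|_2$ and write $W_1=x+\sqrt{1-\tau}\,Z$. If $T(B_1)>c$ and $\|Z\|_2\le\sqrt c$, then some $u\in J$ has $u'Z>0$ and $u'x>c-\sqrt c$. This forces $\|u-e\|_2\le\delta_c$, where $\delta_c^2=2-2(c-\sqrt c)/(c+1)\to0$. Hence $e'Z>-\delta_c\|Z\|_2$, an event of probability $1/2+o(1)$. It follows that
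\[
\Pr[T(B_1)>c]\le(\tfrac12+o(1))\Pr[\tau<1]+o(1-\Phi(c)).
\]
Together with (a), this proves the claim.

(c) The function $v_P$ is nonincreasing and lower semicontinuous, hence right-continuous. This gives the first claim. For the second we show that $v_P(c)<\alpha$ for all $c>c_P(\alpha)$. If $\Pr[T(B_1)>0]=0$, then $T\le0$ on the range of $\Sigma$, so $v_P=0$ on $[0,\infty)$. Otherwise it suffices to show that $v_P(c')>v_P(c)$ whenever $0<c'<c$ and $v_P(c)<1$.

Put $\lambda=c'/c$ and choose an admissible $X$ with $\Pr[T(X_1)>c]\ge v_P(c)-\eta$. Run $\lambda X_{t/\lambda^2}$ up to time $\lambda^2$. Continue with $a_t=0$ if $T$ then exceeds $c'$, and with $a_t=\Sigma$ otherwise. Choose $h$ with $m/h^2\le(1-v_P(c))/2$. With probability at least $(1-v_P(c))/2$, the second case occurs at a point $x$ with $|x|\le h$. We have $T(x+y)\ge T(y)-T(-x)$, and $T(B_{1-\lambda^2})$ is unbounded above. So from such points the process ends in $\{T>c'\}$ with probability at least some $p_0>0$ not depending on $\eta$. Letting $\eta\downarrow0$ gives $v_P(c')\ge v_P(c)+p_0(1-v_P(c))/2$. \done

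\medskip
The next lemma underlies all the lower bounds. Given $L$, write $N=\lfloor n/L\rfloor$ and $n'=(L-1)N$, so that $n-n'\ge n/L$. We say that a model \emph{announces its tail} if $z_{n'+1},\dots,z_n$ are $\cF_{n'}$-measurable. In that case $\td_k=0$ for $k>n'$, and $M_n$ is $\cF_{n'}$-measurable.

\begin{lem}[Steering]\label{lem:steer}
Fix $P$, a Lipschitz function $f:\R^m\to[0,1]$ and $\eta>0$. There are $L\ge2$, $b>0$ and $n_1$ with the following property. For every $n\ge n_1$ and every Borel set $\Lambda\subset\cZ^n$ with $P^n(\Lambda)\ge e^{-bn}$, there is a model that announces its tail, in which the data have law $P^n(\,\cdot\mid\Lambda)$ and
\[
Ef(\tD_n)\ge U_P(f)-\eta .
\]
\end{lem}

\noindent\emph{Proof.} Let $\ell$ be the Lipschitz constant of $f$.

\emph{Step 1: finitely many decisions.} Put $g_{L-1}=f$ and
\[
g_{l-1}(x)=\max_{a\in\cA(P)}Eg_l\big(x+(a/L)^{1/2}Z\big),\qquad l=L-1,\dots,1 .
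\]
Each $g_l$ has Lipschitz constant at most $\ell$. Let $X=\int a_t^{1/2}dW_t$ be admissible. Define $a^L_t=0$ on $[0,1/L]$. On each later interval of length $1/L$, let $a^L_t$ be the average of $a_s$ over the preceding interval. By convexity $a^L_t\in\cA(P)$, and $a^L\to a$ in $L^1(dt\otimes\Pr)$. By \eqref{eq:PS}, $X^L_1=\int_0^1(a^L_t)^{1/2}dW_t$ tends to $X_1$ in $L^2$. The increments of $X^L$ over these intervals are conditionally Gaussian, so backward induction gives $Ef(X_1^L)\le g_0(0)$. We can therefore fix $L$ with $g_0(0)\ge U_P(f)-\eta/4$.

By compactness and \eqref{eq:PS}, there are finitely many signals $w^1,\dots,w^r$, with matrices $a_j=E\Cov(d\mid w^j)$, and Borel maps $j_l:\R^m\to\{1,\dots,r\}$ such that
\begin{equation}\label{eq:dp}
Eg_l\big(x+(a_{j_l(x)}/L)^{1/2}Z\big)\ge g_{l-1}(x)-\eta/(4L)\qquad\text{for all }x\text{ and }l.
\end{equation}
Take the signals to be conditionally independent given $z$. Let $\pi$ be the law of $\xi=(z,w^1,\dots,w^r)$.

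\emph{Step 2: the model.} Let $\xi_1,\dots,\xi_n$ have the law $\pi^n$ conditioned on $(z_1,\dots,z_n)\in\Lambda$. Put $\cG_k=\sigma(\xi_1,\dots,\xi_k)$ and $Y_0=0$. For $l\le L-1$ and $(l-1)N<k\le lN$, define recursively
\[
J_k=j_l(Y_{(l-1)N}),\qquad
\cF_{k-1}=\cG_{k-1}\vee\sigma(w_k^{J_k}),\qquad
Y_k=Y_{k-1}+n^{-1/2}\,\td_k .
\]
For $k\ge n'$ let $\cF_k=\cG_n$. For $k\le n'$ the index $J_k$ is $\cG_{k-1}$-measurable, and $\cG_{k-1}\subset\cF_{k-1}\subset\cG_k$. Thus we have a model that announces its tail, with $\tD_n=Y_{n'}$. Moreover, the $\td_k$ are martingale differences for $(\cG_k)$.

\emph{Step 3: conditioning hardly affects the covariances.} Let $q_k$ be the conditional law of $\xi_k$ given $\cG_{k-1}$. For a law $q$ of $\xi$, put $a_j(q)=E_q\Cov_q(d\mid w^j)$. Then, for $k\le n'$,
\[
\Gamma_k:=E[\td_k\td_k'\mid\cG_{k-1}]=a_{J_k}(q_k).
\]
For $u\in\R^m$, the number $u'a_j(q)u$ is the infimum of $E_q(u'd-\psi(w^j))^2$ over Borel functions $\psi$ with $|\psi|\le\|u\|_1$. The integrand lies in $[0,4\|u\|_1^2]$. By polarization, $|a_j(q)-a_j|\le\kappa\|q-\pi\|_{TV}$. The chain rule for relative entropy gives
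\[
\sum\nolimits_{k\le n}E\,\mathrm{KL}(q_k\,\|\,\pi)=-\log P^n(\Lambda)\le bn .
\]
The inequalities of Pinsker and Jensen now yield
\begin{equation}\label{eq:cov}
n^{-1}\sum\nolimits_{k\le n'}E|\Gamma_k-a_{J_k}|\le\kappa\sqrt b .
\end{equation}

\emph{Step 4: conclusion.} Apply Lemma \ref{lem:lind} below to the $l$-th block, with $x=Y_{(l-1)N}$, $a=a_{j_l(x)}$ and $g=g_l$. Use \eqref{eq:dp}, \eqref{eq:cov} and $|N/n-1/L|\le1/n$. For every $s\in(0,1]$ we obtain
\[
Eg_l(Y_{lN})\ge Eg_{l-1}(Y_{(l-1)N})-\frac{\eta}{4L}-\kappa\ell\big(s+s^{-2}n^{-1/2}+s^{-1}\sqrt b\,\big).
\]
Choose $s$, then $b$, then $n_1$, so that the last term is at most $\eta/(2L)$. Summing over $l$ gives $Ef(Y_{n'})\ge g_0(0)-3\eta/4\ge U_P(f)-\eta$. \done

\pf{Theorem \ref{thm:lower}}
Let $h^2=4m/\el$, so that $\Pr[|X_1|>h]\le\el/4$ for admissible $X$. Divide the box $\{|x|\le h+\el\}$ into finitely many closed cubes of side at most $\el/2$. For $K\subset\R^m$, let $H(K)$ be the union of $\{|x|\ge h+\el\}$ and the cubes that meet $K$. Then $K\subset H(K)$, and only finitely many sets $H$ can arise. Put
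\[
f_H(x)=\min\{1,\ 2\dist(x,H)/\el\}.
\]
If $H=H(K)$, then $f_H=0$ on $K$ and $f_H=1$ on $\{|x|\le h\}\setminus K^\el$. So $V_P(K^\el)>\alpha+\el$ implies $U_P(f_H)>\alpha+3\el/4$.

Fix an $H$ with the latter property, and let $\Lambda_H=\{H(K_n)=H\}\subset\cZ^n$. This set is a Boolean combination of projections of Borel sets. It is thus universally measurable, and contains a Borel set of the same $P^n$-probability. Apply Lemma \ref{lem:steer} with $f_H$ and $\eta=\el/4$, obtaining a constant $b_H$. If $n$ is large and $P^n(\Lambda_H)\ge e^{-b_Hn}$, there is a model $Q$ in which $K_n\subset H$ a.s., and therefore
\[
Q[M_n\notin C_n]=Q[\tD_n\notin K_n]\ge E_Qf_H(\tD_n)\ge\alpha+\el/2 .
\]
This contradicts honesty. Hence $P^n(\Lambda_H)<e^{-b_Hn}$ for all large $n$. Summing over the finitely many $H$ completes the proof. \done

\pf{Theorem \ref{thm:upper}}
Let $p_k$ be the conditional law of $d_k$ given $\cF_{k-1}$, and let $\bar p_l$ be the average of the $p_k$ over $I_l$. For fixed $L$,
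\begin{equation}\label{eq:lln}
\max\nolimits_l\varrho(\widehat P_l,\bar p_l)\to0\quad\text{in probability, uniformly over all models.}
\end{equation}
Indeed, $\varrho$ is a supremum of differences of integrals over the 1-Lipschitz functions vanishing at $0$. These form a totally bounded set, and Chebyshev's inequality for martingales applies to each member of a finite net.

Suppose that the theorem fails for some $\el$. The function $f=\min\{1,\dist(\cdot,K)/\el\}$ lies between the indicators of the complements of $K^\el$ and of $K$. So for each $L$ there are arbitrarily large $n$, a model, a law $P_L$ and a $(1/\el)$-Lipschitz function $f_L:\R^m\to[0,1]$ with
\[
E[f_L(\tD_n);\ \cE_L(P_L)]>U_{P_L}(f_L)+\el .
\]
By \eqref{eq:lln} we may choose $n\ge L^2$ such that $\max_l\varrho(\widehat P_l,\bar p_l)\le1/L$ with probability at least $1-1/L$.

Call block $l$ \emph{bad} if $\varrho(\bar p_l,P_L)>2/L$. Stop the martingale $n^{-1/2}\sum_{i\le k}\td_i$ at the end of the first bad block. Let $Y^L_t$ be the stopped martingale and $A^L_t$ its predictable covariation, both placed at the times $t=k/n$ and interpolated linearly. The probability that the guard holds and some block is bad is at most $1/L$. Hence
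\begin{equation}\label{eq:contra}
Ef_L(Y^L_1)>U_{P_L}(f_L)+\el-1/L .
\end{equation}

The average of the matrices $\Cov(d_k\mid\cF_{k-1})$ over $I_l$ lies in $\cA(\bar p_l)$: take as the signal a uniformly chosen index $k\in I_l$. By Lemma \ref{lem:cont}, this average is within $8/L$ of $\cA(P_L)$ unless the block is bad. An interval $[s,t]$ meets at most two blocks partially, and at most one bad block precedes the stopping. Since $\cA(P_L)$ is convex and contains $0$, it follows that
\begin{equation}\label{eq:incr}
\dist\big(A^L_t-A^L_s,\ (t-s)\cA(P_L)\big)\le\kappa/L\qquad(s<t).
\end{equation}

Burkholder's inequality gives $E|Y^L_t-Y^L_s|^4\le\kappa(t-s)^2$, and $A^L$ is 1-Lipschitz. Along a subsequence, therefore, $(Y^L,A^L)$ converges in law to a continuous process $(X,A)$. We may also assume that $P_L\to P$, and that $f_L\to f$ locally uniformly. The fourth moments are bounded, so $X$ and $XX'-A$ are martingales in the filtration of $(X,A)$. By \eqref{eq:incr} and Lemma \ref{lem:cont}, $X$ is admissible for $P$. Thus $Ef_L(Y^L_1)\to Ef(X_1)\le U_P(f)$. On the other hand, $U_{P_L}(f_L)\to U_P(f)$, by Lemma \ref{lem:cont} and the uniform second moment bound for admissible martingales. This contradicts \eqref{eq:contra}. \done

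\pf{Corollary \ref{cor:radius}}
After scaling, $T$ is 1-Lipschitz.

(a) Since $c<c_P(\alpha)$, there is $\el>0$ with $v_P(c+\el)>\alpha+\el$. If $r_n\le c$, then $K_n^\el\subset\{T\le c+\el\}$. Now apply Theorem \ref{thm:lower}.

(b) Fix $\el<\alpha/2$ and take $L$ and $n_1$ from Theorem \ref{thm:upper}. Let $\widehat P$ be the empirical law of the first $n_0=\lceil n^{1/4}\rceil$ score differences. Put
\[
r_{n,\el}=c_{\widehat P}(\alpha-\el)+2\el
\]
if $n\ge n_1$, $2n_0/\sqrt n\le\el$ and $\cE_L(\widehat P)$ holds. Otherwise put $r_{n,\el}=\infty$. This is measurable, because $P\mapsto c_P(\alpha-\el)$ is lower semicontinuous by Lemma \ref{lem:cont}.

To check honesty we may assume the natural filtration, by Lemma \ref{lem:natural}. Condition on $z_1,\dots,z_{n_0}$. This gives a model in which $\widehat P$ is fixed, and whose martingale part differs from $\tD_n$ by at most $2n_0/\sqrt n$. Apply Theorem \ref{thm:upper} with $K=\{T\le c_{\widehat P}(\alpha-\el)\}$. By Proposition \ref{prop:V}(c), the conditional probability of $T(\tD_n)>r_{n,\el}$ is at most $\alpha$.

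Under $P^n$, the laws $\widehat P$ and $\widehat P_l$ converge to $P$ in probability, uniformly in $P$, as in \eqref{eq:lln}. So the guard holds with probability tending to one. If $\varrho(\widehat P,P)$ is small enough, Lemma \ref{lem:cont} gives $v_{\widehat P}(c+\el)\le v_P(c)+\el$ for all $c$. Therefore
\begin{equation}\label{eq:unif}
\sup\nolimits_PP^n\big[\,r_{n,\el}>c_P(\alpha-2\el)+3\el\,\big]\to0 .
\end{equation}
Let $\el_n\downarrow0$ so slowly that \eqref{eq:unif} remains true with $\el=\el_n$, and put $r_n^*=r_{n,\el_n}$. Proposition \ref{prop:V}(c) and part (a) show that $r_n^*\to c_P(\alpha)$ in probability. \done

\medskip
For tests, the models of Lemma \ref{lem:steer} have to be moved into $H_-$.

\begin{lem}\label{lem:null}
Let $P$ be as in Theorem \ref{thm:tests}, and fix $L$. There is $b_0>0$ with the following property. Consider the models that announce their tail and in which the law of $(z_1,\dots,z_{n'})$ is at most $e^{b_0n}P^{n'}$. Uniformly over these models and over all tests,
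\[
\sup\nolimits_{Q\in H_-}E_Q\varphi_n\ \ge\ E[\varphi_n;\ M_n\le0]-o(1).
\]
\end{lem}

\noindent\emph{Proof.} Let $u=\Sigma^{-1}(1,\dots,1)'$ and $\delta=1/\|u\|_1$. Under the law $P^-$ with density $1-\delta u'd(z)$ relative to $P$, every coordinate of $d$ has mean $-\delta$. Put $A_k=\sum_{i\le k}E[d_i\mid\cF_{i-1}]$, and let $n\ge L/\delta$. Define a stopping time $\tau$ as the first $k\le n'$ with $|A_k|>\delta n/L-1$. If there is no such $k$, let $\tau=n$ when $M_n\le0$, and $\tau=n'$ otherwise.

Replace the observations after time $\tau$ by independent draws from $P^-$, each added to the filtration when it is made. If $\tau<n$, then $|A_\tau|\le\delta n/L$ and at least $n/L$ observations are replaced. So the new model belongs to $H_-$. Its data are the old ones on the event $\{\tau=n\}$.

It remains to show that $\max_{k\le n'}|A_k|\le\delta n/L-1$ with probability tending to one. By Doob's inequality, $\max_k|\sum_{i\le k}\td_i|=O_p(\sqrt n)$. By Hoeffding's maximal inequality, the event $\max_{k\le n'}|\sum_{i\le k}d_i|>\delta n/(2L)$ has probability at most $2m\exp(b_0n-\delta^2n/(8L^2))$. Take $b_0=\delta^2/(16L^2)$. \done

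\pf{Theorem \ref{thm:tests}}
(a) Choose $\eta>0$ and a Lipschitz function $f:\R^m\to[0,1]$ that vanishes outside $\{y:y\ge x\}$ and has $U_P(f)>\alpha+2\eta$. Take $L$ and $b$ from Lemma \ref{lem:steer}, reducing $b$ so that $b\le b_0$. Suppose that $\Lambda=\{\varphi_n=1,\ D_n\le x\}$ has probability at least $e^{-bn}$. In the model of Lemma \ref{lem:steer} the test always rejects, and $M_n=D_n-\tD_n\le0$ whenever $f(\tD_n)>0$. By Lemma \ref{lem:null}, the size is at least $\alpha+\eta-o(1)$. This is impossible for large $n$.

(b) Fix $\eta\in(0,1)$. Choose a Lipschitz function $f:\R^m\to[0,1]$ with compact support $F\subset R$ and $U_P(f)\ge V_P(R^c)-\eta$. Since $R$ is open and $F$ is compact, there are open cubes $O_1,\dots,O_r\subset R$ such that each $y\in F$ lies coordinatewise above all points of some $O_j$. Take the model of Lemma \ref{lem:steer} with $\Lambda=\cZ^n$, and put
\[
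\Lambda_j=\{\varphi_n\ge1-\eta,\ D_n\in O_j\},\qquad
\pi_j=P^n[\Lambda_j\mid z_1,\dots,z_{n'}].
\]
By the central limit theorem,
\[
P^n[D_n\in O_j\mid z_1,\dots,z_{n'}]=\psi_j\Big(n^{-1/2}\sum\nolimits_{k\le n'}d_k\Big)+o(1),
\]
where $\psi_j(x)=\Pr[x+B_{1/L}\in O_j]$ is continuous and positive. The argument of $\psi_j$ is tight. By assumption, the conditional probability of $\{\varphi_n<1-\eta,\ D_n\in O_j\}$ tends to zero in mean. Hence all $\pi_j$ are positive with probability tending to one.

Suppose that all $\pi_j$ are positive and $\tD_n\in F$. Let $j$ be the first index for which $\tD_n$ lies above $O_j$. Redraw the tail from $P^n(\,\cdot\mid z_1,\dots,z_{n'},\Lambda_j)$, and announce it at time $n'$. This leaves $\tD_n$ and the first $n'$ observations unchanged, and it makes $\varphi_n\ge1-\eta$ and $M_n\le0$. By Lemma \ref{lem:null}, the size is at least $(1-\eta)(V_P(R^c)-2\eta)-o(1)$. Let $\eta\downarrow0$. The final assertions follow on taking $R=\{T>c\}$ and using Corollary \ref{cor:radius}(b). \done

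\pf{Corollary \ref{cor:scalar}}
By Proposition \ref{prop:V}(a) and the reflection principle, $V_P((-\infty,c])=\min\{1,2-2\Phi(c/\sigma)\}$. So $c_P(\alpha)=\sigma z_{\alpha/2}$ for $T(x)=x$. Likewise $c_P(\alpha)=\sigma w_\alpha$ for $T(x)=|x|$. If $K$ is any closed interval of length $2c$, Anderson's inequality \cite{A} gives $V_P(K)\ge\Pr[\sigma\max_{t\le1}|W_t|>c]$. Part (a) now follows from Theorem \ref{thm:lower} and Corollary \ref{cor:radius}.

For (b), Theorem \ref{thm:tests}(a) gives $P^n[\varphi_n=1,\ D_n\le\sigma z_{\alpha/2}-\el]\to0$ for every $\el>0$. The limit of $P^n[\sigma z_{\alpha/2}-\el<D_n\le r_n^*]$ is $O(\el)$. This proves the displayed relation, and contiguity carries it over to the alternatives. \done

\pf{Corollary \ref{cor:cont}}
Take an increasing sequence of finite partitions of $\R$ that generates the Borel sets. Let $\Pi_j$ be the conditional expectation under $\nu$ given the $j$-th partition. The cell averages $\Pi_jd_k$ form a finite family of score differences. By Fubini's theorem, they satisfy $H_-$ whenever the whole family does. On the corresponding step functions, $T_p$ is monotone, sublinear and 1-Lipschitz. Let $r_{n,j}$ be the radius $r_{n,\el}$ of \eqref{eq:unif} for this family, with $\el=1/j$. The test $\one\{T_p(\Pi_jD_n)>r_{n,j}\}$ is honest for every $n$ and every $j>2/\alpha$. We use $j=j_n\to\infty$, growing so slowly that the supremum in \eqref{eq:unif} still tends to zero.

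Fix $P$. Let $G$ be the centered Gaussian element of $L^2(\nu)$ with the covariance of $d$, and let $q(\beta)$ be the upper $\beta$-quantile of $T_p(G)$. Gaussian measures are log-concave \cite{Bo}, so the distribution function of $T_p(G)$ is log-concave. It takes values in $(0,1)$ on $(0,\infty)$, hence is continuous and strictly increasing there. By symmetry its value at $0$ is at most $1/2$. So for $\beta<1/2$ the quantile $q(\beta)$ is positive and continuous in $\beta$.

Jensen's inequality gives $T_p(\Pi_jG)\le T_p(G)$. By Proposition \ref{prop:V}(a), the critical value $c_P(\alpha-2/j)$ of the $j$-th family is at most $q(\alpha/2-1/j)$. Thus $r_{n,j_n}\le q(\alpha/2)+o_p(1)$. Moreover, in the norm of $L^2(\nu)$,
\[
E\|D_n-\Pi_jD_n\|^2=E\|d_1-\Pi_jd_1\|^2\to0\qquad(j\to\infty),
\]
uniformly in $n$. The same identity holds for the sum with random signs. Since $p\le2$, it follows that $T_p(\Pi_{j_n}D_n)=T_p(D_n)+o_p(1)$. Combined with the finite-dimensional central limit theorem, applied conditionally on the data for the signed sum, it also follows that $T_p(D_n)$ converges in law to $T_p(G)$ and that $c_n^*(\alpha/2)\to q(\alpha/2)$ in probability. The law of $T_p(G)$ has no atom at $q(\alpha/2)$, so the claim follows. \done

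\section{Additional material}\label{sec:add}

We include two standard facts in the form used above. The first is Lindeberg's replacement argument.

\begin{lem}\label{lem:lind}
Let $\zeta_1,\dots,\zeta_N$, $N\le n$, be martingale differences for a filtration $(\cG_k)$, with $|\zeta_k|\le2$ and conditional covariances $\Gamma_k$. Let the vector $x$ and the positive semidefinite matrix $a$ be $\cG_0$-measurable, with $|a|\le1$. If $g$ is bounded with Lipschitz constant $\ell$, then for $s\in(0,1]$
\[
\Big|Eg\Big(x+n^{-1/2}\sum_k\zeta_k\Big)-Eg\big(x+(Na/n)^{1/2}Z\big)\Big|
\le\kappa\ell\Big(s+\frac1{s^2\sqrt n}+\frac1{sn}\sum_kE|\Gamma_k-a|\Big).
\]
\end{lem}

\noindent\emph{Proof.} The function $g_s(y)=Eg(y+sZ)$ is within $\kappa\ell s$ of $g$. Its second and third derivatives are bounded by $\kappa\ell/s$ and $\kappa\ell/s^2$. Replace $\zeta_N,\dots,\zeta_1$ in turn by $a^{1/2}Z_N,\dots,a^{1/2}Z_1$, with independent standard normal $Z_k$. At step $k$, the remaining summands are measurable with respect to $\cG_{k-1}\vee\sigma(Z_{k+1},\dots,Z_N)$. In Taylor's formula for $g_s$, the linear terms therefore have mean zero. The means of the quadratic terms differ by at most $\kappa\ell E|\Gamma_k-a|/(sn)$, and the remainders contribute at most $\kappa\ell s^{-2}n^{-3/2}$. \done

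\medskip
The second fact is a version of the equivalence of mixed and behavior strategies in games. It shows that our lower bounds do not depend on the use of hidden information.

\begin{lem}\label{lem:natural}
In every model, the law of $(z_1,\dots,z_n,M_n)$ is a mixture of the corresponding laws in models with the natural filtration. If the model belongs to $H_-$, so does almost every component.
\end{lem}

\noindent\emph{Proof.} Let $p_k$ be the conditional law of $z_k$ given $\cF_{k-1}$. The joint law of $(p_1,z_1,\dots,p_n,z_n)$ can be generated in turn as follows. Obtain $p_k$ as a Borel function of the preceding terms and an independent uniform variable $u_k$, and then draw $z_k$ from $p_k$. Given $(u_1,\dots,u_n)$, each $p_k$ is a function of $z_1,\dots,z_{k-1}$, and it is the conditional law of $z_k$ given these variables. Since $M_n$ is a function of $p_1,\dots,p_n$, both claims follow. \done

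\end{document}
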